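# Expulsion of Asymmetric Impurities From a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal Bose-Einstein condensate pushes a hard sphere out of its trap. The known proofs use the symmetry of the impurity, and leave open whether a lopsided body can lodge over the trap center. We prove that it cannot. No convex impurity has a stable equilibrium in a spherical cavity, and no convex or star-shaped impurity has one in a harmonic trap of any anisotropy. This holds for impurities of any size, including those that cross the cavity wall. We bound the growth rate of the instability from below by the energy needed to insert the impurity, with a constant independent of its shape. In an isotropic harmonic trap, expulsion of convex impurities persists for the grand canonical Bose gas at every temperature.

---

A condensate of $N$ non-interacting atoms converts a shift of the single-particle ground state energy into a macroscopic potential. Chin and Forbert [1] computed this shift for a hard sphere in a spherical cavity, and concluded that the sphere is expelled. For two circles, Hersch [2] had shown that the concentric position has the highest energy. Harrell, Kröger and Kurata [3] and Kesavan [4] proved by reflection that the energy falls monotonically with the displacement in any dimension. Reflection has since been applied to the partition function [5], to obstacles with a mirror plane [6], and to planar obstacles with dihedral symmetry [7]. For obstacles of general shape, the results known to us locate the position of *highest* energy [8] or treat the limit of a small hole [9].

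In this work, we remove all symmetry from the impurity. The difficulty is a body that covers the trap center. It is pushed from every side, and there need be no plane in which to reflect it. We therefore bound the curvature of the energy instead of its slope, and obtain an analog of Earnshaw's theorem. Rahi, Kardar and Emig [10] proved such an analog for Casimir forces, for bodies of any shape, using positivity of Green's functions at imaginary frequency. A condensate sits at a positive energy, and we shall see that some condition on the shape is then necessary.

As in Ref. [1], the atoms of mass $m$ do not interact with each other, and the impurity of mass $M$ is treated in the Born-Oppenheimer approximation. We set $\hbar^2/2m=1$ and consider two traps, with Hamiltonian $H_0$, ground state $u_0=e^{-\phi}$ and ground state energy $e_0$. The first is the cavity $\Omega=\{r<1\}$, $r=|x|$, for which $u_0\propto\sin(\pi r)/r$ and $e_0=\pi^2$. The second is the harmonic trap
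$$
H_0=-\nabla^2+V,\qquad V=\sum_{i=1}^3\frac{x_i^2}{\ell_i^4},\qquad \phi=\sum_{i=1}^3\frac{x_i^2}{2\ell_i^2}+{\rm const}. \tag{1}
$$

The impurity is a compact set $K$ with nonempty interior. Call $p$ a *core point* if $K$ is star-shaped with respect to every point of some ball centered at $p$. We call $K$ *star-shaped* if it has a core point. Every interior point of a convex $K$ is a core point.

At position $y$ the impurity occupies $K_y=K+y$, and it may cross the cavity wall. Let $E(y)$ be the lowest energy of a wave function that vanishes on $K_y$, and put $\delta(y)=E(y)-e_0$. The potential felt by the impurity is $NE(y)$. Let $Z_\beta(y)$ be the corresponding one-particle partition function. Our results are the following.

**(A)** *In the cavity, let $K$ be convex. No position with $0<\delta<\infty$ is a local minimum of $E$. In particular, if the impurity is confined to the cavity, every position of least energy touches the wall. If $K_y$ lies strictly inside the cavity and $\nabla E(y)=0$, then $K_y$ contains the trap center in its interior, and*
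$$
\nabla^2E\le-\frac{4\pi^2}{3}\,\delta. \tag{2}
$$

**(B)** *In any harmonic trap, let $K$ be star-shaped. Then $E$ has no local minimum, and wherever $\nabla E=0$,*
$$
\sum_i\ell_i^2\,\frac{\partial^2E}{\partial y_i^2}\le-4\,\delta. \tag{3}
$$

**(C)** *Under the assumptions of (B), $Z_\beta$ has no local maximum for any $\beta>0$. If the trap is isotropic and $K$ is convex, the grand potential of the ideal Bose gas has no local minimum, at any temperature and any chemical potential $\mu<e_0$.*

These statements concern translations at an arbitrary fixed orientation. They therefore also exclude local minima for an impurity that is free to rotate.

We begin by softening the impurity. Given a core point $p$, there are an $\epsilon>0$ and a smooth function $w\ge0$, positive exactly on the interior of $K$, such that
$$
(z-q)\cdot\nabla w(z)\le0\qquad\text{for all $z$ and all } |q-p|<\epsilon. \tag{4}
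$$
To construct it, let $K$ be star-shaped with respect to the ball of radius $4\epsilon$ about $p$. Shrink $K$ about $p$ by factors $\theta_k\ge1/2$ that increase to 1. Mollify the indicator of the $k$th copy over a radius smaller than both $\epsilon$ and $4\epsilon(1-\theta_k)$. The result is supported inside $K$. It is an average of indicators of sets star-shaped about $q$, so it obeys (4). Summing these functions with rapidly decreasing positive coefficients gives $w$.

Let $H=H_0+W$ with $W(x)=j\,w(x-y)$. Denote its ground state energy by $\lambda=\lambda_j(y)$ and its normalized positive ground state by $u$. The energy $\lambda_j$ is smooth in $y$. As $j\to\infty$ it increases to $E(y)$, since states of bounded energy have a convergent subsequence whose limit vanishes wherever $W>0$. Derivatives of energies and partition functions below are with respect to $y$; all others are with respect to $x$.

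The main step is an upper bound on the curvature of $\lambda$. Write $u=u_0f$, and define
$$
g=u_0\nabla f=\nabla u+u\nabla\phi,\qquad S_{ik}=\partial_i\partial_k\phi .
$$
In the cavity, $u$ and $u_0$ are smooth up to the wall, where $u_0$ has a simple zero. Hence $f$ is smooth up to the wall and $g$ vanishes on it. In the harmonic trap $g$ decays rapidly. In both cases $g_i$ lies in the domain of $H$. The Schrödinger equation reads
$$
-\nabla^2f+2\nabla\phi\cdot\nabla f+Wf=(\lambda-e_0)f .
$$
Multiplying by $u_0^2f$ and integrating gives
$$
\int|g|^2=\lambda-e_0-\int Wu^2. \tag{5}
$$
Differentiating the equation instead, as in the calculus of Bakry and Émery [11], and multiplying by $u_0$ gives
$$
(H-\lambda)g_i=-2(Sg)_i-u\,\partial_iW. \tag{6}
$$

Ordinary perturbation theory yields
$$
\partial_i\lambda=-\int u^2\partial_iW,\qquad
\partial_i^2\lambda=\int u^2\partial_i^2W-2\langle u\,\partial_iW,\,R\,u\,\partial_iW\rangle ,
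$$
where $R$ is the inverse of $H-\lambda$ on the orthogonal complement of $u$, and $Ru=0$. Since $R\ge0$, completing the square gives the Hylleraas bound [12]
$$
\partial_i^2\lambda\le\int u^2\partial_i^2W+4\langle u\,\partial_iW,\chi\rangle+2\langle\chi,(H-\lambda)\chi\rangle
$$
for every $\chi$ orthogonal to $u$. We choose $\chi=g_i-c_iu$, where $c=\int ug$ and hence $|c|\le\|g\|$. An integration by parts, the definition of $\chi$, and Eq. (6) give, respectively,
$$
\begin{aligned}
\int u^2\partial_i^2W&=-2\int u\,\partial_iu\,\partial_iW,\\
4\langle u\,\partial_iW,\chi\rangle&=4\int u\,g_i\,\partial_iW+4c_i\,\partial_i\lambda,\\
2\langle\chi,(H-\lambda)\chi\rangle&=-4\int g_i(Sg)_i-2\int u\,g_i\,\partial_iW .
\end{aligned}
$$
Adding these and using $g_i-\partial_iu=u\,\partial_i\phi$, we obtain
$$
\partial_i^2\lambda\le2\int u^2\,\partial_i\phi\,\partial_iW-4\int g_i(Sg)_i+4c_i\,\partial_i\lambda. \tag{7}
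$$
This inequality is not a perturbative one: it holds for every strength $j$.

In the cavity, the product formula for the sine gives
$$
\phi={\rm const}+\sum_{k\ge1}\frac{\zeta(2k)}{k}\,r^{2k}.
$$
The eigenvalues of $S$ are $\phi''$ and $\phi'/r$, and both are at least $2\zeta(2)=\pi^2/3$. Suppose that the trap center is interior to $K_{y_0}$, so that $p=-y_0$ is a core point. For $|y-y_0|<\epsilon$, Eq. (4) with $q=-y$ gives $x\cdot\nabla W\le0$. Since $\nabla\phi=(\phi'/r)\,x$, the first term of (7) is nonpositive after summation over $i$. Therefore
$$
\nabla^2\lambda\le-\frac{4\pi^2}{3}\int|g|^2+4\|g\|\,|\nabla\lambda|. \tag{8}
$$

In the harmonic trap the impurity need not cover the center. Here $\partial_i\phi=x_i/\ell_i^2$ and $S={\rm diag}(\ell_i^{-2})$. For any core point $p$, Eq. (4) gives
$$
x\cdot\nabla W\le(y+p)\cdot\nabla W. \tag{9}
$$
Multiplying (7) by $\ell_i^2$ and summing, we find at every position
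$$
\sum_i\ell_i^2\partial_i^2\lambda\le-4\int|g|^2-2(y+p)\cdot\nabla\lambda+4\sum_i\ell_i^2c_i\,\partial_i\lambda. \tag{10}
$$

We now return to the hard impurity. Both (8) and (10) have the form
$$
D\lambda_j\le-\kappa\int|g|^2+C\,|\nabla\lambda_j| ,
$$
where $(D,\kappa)$ is $(\nabla^2,4\pi^2/3)$ or $(\sum_i\ell_i^2\partial_i^2,4)$. By (5), $C$ stays bounded as long as $\lambda_j$ and $y$ do. To avoid assuming that $E$ is smooth, we touch its graph from below, as in the theory of viscosity solutions [13].

Let $E(y_0)$ be finite. Let $\Psi$ be smooth with $\nabla\Psi(y_0)=0$, and suppose that $E-\Psi$ has a strict local minimum at $y_0$. Let $y_j$ minimize $\lambda_j-\Psi$ over a small closed ball about $y_0$. For $j\ge k$,
$$
\lambda_k(y_j)-\Psi(y_j)\le\lambda_j(y_j)-\Psi(y_j)\le E(y_0)-\Psi(y_0).
$$
Let $j\to\infty$ along a convergent subsequence of $y_j$, and then let $k\to\infty$. This shows that $y_j\to y_0$, and that both $\lambda_j(y_j)$ and $\lambda_{j/2}(y_j)$ tend to $E(y_0)$. Using $u$ as a trial function at strength $j/2$ gives
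$$
\int Wu^2\le2\,[\lambda_j(y_j)-\lambda_{j/2}(y_j)]\longrightarrow0 .
$$
By (5), $\int|g|^2\to\delta(y_0)$. At the interior minimum $y_j$ we have $\nabla\lambda_j=\nabla\Psi\to0$ and $D\Psi\le D\lambda_j$. Hence
$$
D\Psi(y_0)\le-\kappa\,\delta(y_0). \tag{11}
$$

If $y_0$ were a local minimum of $E$, the choice $\Psi=-|y-y_0|^4$ would give $\delta(y_0)\le0$. This is false in the harmonic trap, and false in the cavity when the impurity covers the center.

If $E$ is smooth near an equilibrium $y_0$, the choice $\Psi=E-|y-y_0|^4$ gives (2) or (3). Smoothness holds in the harmonic trap, and in the cavity when $K_y$ is strictly inside. In these cases the region available to the atoms is connected, so $E$ is a simple eigenvalue, and displacing the trap or the wall is an analytic perturbation [14]. This proves (B), and proves (A) for impurities that cover the center.

The remaining positions in the cavity can be treated by the reflection method of Refs. [3,4,6], applied to the trap instead of the impurity. If the center is not interior to the convex set $K_y$, then $K_y\subset\{x\cdot e\ge0\}$ for some unit vector $e$. Assume $\delta(y)>0$, so that the interior of $K_y$ meets $\Omega$, and now let $u\ge0$ be a ground state for the hard impurity.

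The half-ball $\Omega\cap\{x\cdot e<0\}$ is unobstructed, so $E(y)$ is at most its ground state energy. The other half-ball, with $K_y$ removed, has a strictly higher ground state energy. Therefore $u$ cannot vanish identically in the unobstructed half, and it is strictly positive there.

For small $t>0$, let $\sigma$ be the reflection in the plane $x\cdot e=-t/2$. It maps $\Omega$ to $\Omega'=\Omega-te$. Extend $u$ by zero and define its polarization
$$
u^*=\begin{cases}\max(u,\,u\circ\sigma),&x\cdot e<-t/2,\\ \min(u,\,u\circ\sigma),&x\cdot e>-t/2.\end{cases}
$$
Polarization preserves the norm and the kinetic energy [15]. The function $u^*$ vanishes on $K_y$ and outside $\Omega'$. Moving the wall by $-te$ is the same as moving the impurity by $te$, so $E(y+te)\le E(y)$.

If equality held, $u^*$ would be a ground state in $\Omega'\setminus K_y$. It would be analytic there and would tend to zero on the surface of $K_y$. The function $u\circ\sigma$ is analytic and positive on the convex set $\Omega'\cap\{x\cdot e>-t\}$, which meets $K_y$ when $t$ is small. The two functions agree on the nonempty open part of this set that lies outside $\overline\Omega$ and has $x\cdot e<-t/2$. Continue them analytically along a segment from that part to its first point on $K_y$. There $u^*$ tends to zero while $u\circ\sigma$ does not, a contradiction. Thus $E(y+te)<E(y)$, and $y$ is not a local minimum.

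When such an impurity is strictly inside the cavity, the force itself is nonzero. Let $\sigma$ now be the reflection in $x\cdot e=0$, and consider $v=u\circ\sigma-u$ in the obstructed half-ball. It solves $-\nabla^2v=Ev$, with $E$ below the ground state energy of that region. It vanishes on the plane and on the wall, and it is positive on the part of the impurity surface with $x\cdot e>0$. By the maximum principle $v>0$ next to the wall. Hopf's lemma then gives $|\partial_nu(\sigma x)|>|\partial_nu(x)|$ on the hemisphere $x\cdot e>0$. Hadamard's formula for the displaced wall yields
$$
e\cdot\nabla E=\oint_{r=1}(\partial_nu)^2\,(x\cdot e)\,dS<0 .
$$
This completes the proof of (A).

At positive temperature the single function $g$ no longer suffices, but in the harmonic trap sum rules take its place. Start again with the soft impurity and write $Z={\rm Tr}\,e^{-\beta H}$. Fix an axis $i$ and put $\alpha=\ell_i^{-2}$. In the eigenbasis of $H$, with energies $\varepsilon_n$, define
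$$
\Delta=\varepsilon_n-\varepsilon_{n'},\qquad P_{nn'}=|\langle n|x_i|n'\rangle|^2\,e^{-\beta(\varepsilon_n+\varepsilon_{n'})/2}.
$$
The sum rule $\sum_{n'}|\langle n|x_i|n'\rangle|^2(\varepsilon_{n'}-\varepsilon_n)=1$, symmetrized in $n$ and $n'$, gives
$$
Z=\sum_{nn'}P_{nn'}\,\Delta\sinh(\beta\Delta/2).
$$
Moving the impurity by $s$ along axis $i$ is unitarily equivalent to adding $2\alpha^2s\,x_i+\alpha^2s^2$ to $H$. Second-order thermodynamic perturbation theory therefore gives
$$
\begin{aligned}
\partial_i^2Z&=-2\beta\alpha^2Z+8\beta\alpha^4\sum_{nn'}P_{nn'}\frac{\sinh(\beta\Delta/2)}{\Delta}\\
&=2\beta\alpha^2\sum_{nn'}P_{nn'}\,(4\alpha^2-\Delta^2)\,\frac{\sinh(\beta\Delta/2)}{\Delta},
\end{aligned}\tag{12}
$$
where terms with $\Delta=0$ are defined by continuity.

The virial theorem along the same axis states that
$$
-\langle n|x_i\partial_iW|n\rangle=2\alpha^2\langle n|x_i^2|n\rangle-2\langle n|-\partial_i^2|n\rangle .
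$$
Since $[H,x_i]=-2\partial_i$, the last expectation value equals $\frac14\sum_{n'}|\langle n|x_i|n'\rangle|^2\Delta^2$. Taking the thermal sum,
$$
-{\rm Tr}\big(e^{-\beta H}x_i\partial_iW\big)=\frac12\sum_{nn'}P_{nn'}\,(4\alpha^2-\Delta^2)\cosh(\beta\Delta/2). \tag{13}
$$

We compare (12) with (13) in the spirit of the Falk-Bruch inequality [16]. The function $\tanh(\beta\Delta/2)/\Delta$ decreases with $|\Delta|$, and $4\alpha^2-\Delta^2$ changes sign at $|\Delta|=2\alpha$. For every $\Delta$, therefore,
$$
(4\alpha^2-\Delta^2)\,\frac{\tanh(\beta\Delta/2)}{\Delta}\ge(4\alpha^2-\Delta^2)\,\frac{\tanh\beta\alpha}{2\alpha}.
$$
It follows that
$$
\partial_i^2Z\ge-2\beta\alpha\tanh(\beta\alpha)\,{\rm Tr}\big(e^{-\beta H}x_i\partial_iW\big).
$$
Divide by $\alpha\tanh\beta\alpha$ and sum over the axes. Using (9) and $\nabla Z=\beta\,{\rm Tr}(e^{-\beta H}\nabla W)$, we arrive at
$$
\sum_i\ell_i^2\coth(\beta/\ell_i^2)\,\partial_i^2Z+2(y+p)\cdot\nabla Z\ge0. \tag{14}
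$$
This inequality is linear and its coefficients do not involve $j$. It therefore passes, in the sense of distributions, to the monotone limit $Z_\beta$.

By the Feynman-Kac formula, $Z_\beta(y)$ is the integral of $\exp[-\int_0^\beta V(X_\tau+y)\,d\tau]$ over closed Brownian paths $X$ that avoid the interior of $K$. Since $V$ is quadratic, $e^{\beta V(y)}Z_\beta(y)$ is an everywhere convergent Laplace transform. Thus $Z_\beta$ is real analytic, and it satisfies (14) pointwise for every core point $p$. The same formula shows that $Z_\beta$ is strictly below its impurity-free value and tends to that value as $|y|\to\infty$. In particular, $Z_\beta$ is not constant on any straight line. At a local maximum, (14) and the strong maximum principle would make it locally constant, and hence constant. This proves the first part of (C).

For the Bose gas, the grand potential is $-\beta^{-1}\ln\Xi$, with
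$$
\ln\Xi(y)=\sum_{k\ge1}\frac{e^{k\beta\mu}}{k}\,Z_{k\beta}(y). \tag{15}
$$
Let the trap be isotropic and $K$ convex, and suppose that (15) has a local maximum at $y_0$.

If the center is interior to $K_{y_0}$, we may take $p=-y$ in (14) at each nearby $y$. Every term of (15) is then subharmonic near $y_0$. At a maximum of the sum, each term must equal its mean over small balls about $y_0$, and so is harmonic there. By analyticity $Z_\beta$ is harmonic everywhere. Being bounded, it is constant, which is impossible.

Otherwise $K_{y_0}\subset\{x\cdot e\ge0\}$ for some $e$, and the same inclusion holds at $y_0+se$ for $s\ge0$. We adapt the heat kernel reflection of Ref. [5]. Let $\sigma$ be the reflection in $x\cdot e=0$. Let $h$ solve $\partial_\tau h=-Hh$ with nonnegative initial data that are even under $\sigma$. In the half-space $x\cdot e>0$, the difference $v=h\circ\sigma-h$ obeys
$$
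(\partial_\tau-\nabla^2+V)\,v=Wh\ge0 .
$$
It vanishes initially and on the plane, so $v\ge0$.

Now concentrate the initial data at $x$ and $\sigma x$. Since the heat kernel $G$ is symmetric, the cross terms cancel, leaving $G(\sigma x,\sigma x)\ge G(x,x)$ for $x\cdot e>0$. Hence
$$
e\cdot\nabla Z=-2\beta\alpha^2\int(x\cdot e)\,G(x,x)\,dx\ge0 .
$$
This monotonicity survives the hard limit, so every term of (15) is nondecreasing along the ray $y_0+se$. A local maximum would make $Z_\beta$ constant on a segment, and by analyticity on a whole line. This too is impossible, and (C) follows.

The bounds (2) and (3) set the time scale of the expulsion. Restore physical units, with $b$ the cavity radius and $\ell_i$ the oscillator lengths. Let $U=N(E-e_0)$ be the energy needed to insert the impurity at a position of equilibrium. In the cavity, one of the three principal curvatures of the potential is at most $-4\pi^2U/9b^2$. In the harmonic trap, the curvature along one axis is at most $-4U/\sum_i\ell_i^2$. The linearized motion therefore has a mode growing as $e^{\Gamma t}$, with
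$$
\Gamma\ge\frac{2\pi}{3}\sqrt{\frac{U}{Mb^2}}\quad\text{(cavity)},\qquad
\Gamma\ge2\sqrt{\frac{U}{M(\ell_1^2+\ell_2^2+\ell_3^2)}}\quad\text{(harmonic trap)}. \tag{16}
$$
Allowing rotation enlarges the space of trial displacements and cannot lower the largest growth rate.

The constant in (2) is close to the best possible. For a small sphere of radius $a$, the first-order formula of Ref. [1] is $\delta=2a\sin^2(\pi d)/d^2$ with $d=|y|$. At the center this gives $\nabla^2E=-2\pi^2\delta$. To this order, the rate guaranteed by (16) for every convex body is $\sqrt{2/3}$ of the actual rate for a small sphere.

Some condition on the shape is needed. Take a hollow spherical shell with radii $0.8$ and $0.9$ in the unit cavity. For $|y|<0.05$, the space outside the shell lies within $0.85<r<1$ and has energy at least $(\pi/0.15)^2$. The ground state then lives inside the shell, with $E=(\pi/0.8)^2$ independent of $y$. All these positions are local minima, and the shell feels no force.

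The proofs apply in every dimension $n\ge2$, with $4\pi^2/3$ in (2) replaced by $4e_0/n$. Indeed, $u_0\propto\prod_k(1-e_0r^2/z_k^2)$, where the $z_k$ are the positive zeros of $J_{n/2-1}$, and Rayleigh's sum $\sum_kz_k^{-2}=1/2n$ gives $S\ge e_0/n$. We have not treated interactions among the atoms, the Bose gas at fixed $N$ and positive temperature, or traps other than the two above. Nor do we claim that the unstable equilibrium is unique. Within the ideal condensate model of Ref. [1], however, expulsion does not depend on any symmetry of the impurity: convexity is enough.
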